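# The Noncommutative Rényi Capacity and Center

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Rényi capacity, radius, and center are analyzed for the $\alpha$-$z$ Rényi divergences and for arbitrary sets of normal states on an arbitrary von Neumann algebra. The capacity is shown to equal the radius for every such set if and only if $z\ge 1-\alpha$. Every set of finite radius is shown to have a unique center if and only if $z>1-\alpha$. The parameters for which the van Erven–Harremoës bound holds in its classical form are determined. Where it fails, except for $\alpha>1$ with $z<1/2$, it is replaced by a bound with a Petz divergence as remainder, and this remainder is optimal for every pair of invertible density matrices. For the sandwiched divergence of order $\alpha$, the optimal remainder has order $2-1/\alpha$. Nakiboğlu's minimax theorem is the commutative case. His conjecture on the monotonicity of the center in the order is disproved.

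## I. Introduction

The equality of capacity and radius turns a maximization over priors into a minimization over outputs. The minimizer, called the center, is the reference against which converse bounds are proved. Nakiboğlu [1, Thm. 1] established this equality for the Rényi divergence of any order $\alpha\in(0,\infty]$ and any set $\mathcal W$ of probability measures on a measurable space. He showed that a unique center $\nu_{\mathcal W}$ exists when the capacity $C_{\mathcal W}$ is finite. He then deduced the bound conjectured by van Erven and Harremoës [2]:

$$\sup_{w\in\mathcal W}D_\alpha(w\|\nu)\ \ge\ C_{\mathcal W}+D_\alpha(\nu_{\mathcal W}\|\nu)\qquad\text{for every probability measure }\nu.\tag{1}$$

In this paper, probability measures are replaced by normal states on a von Neumann algebra, and $D_\alpha$ by the two-parameter family $D_{\alpha,z}$ of [3], [4], [5]. This family contains the Petz divergence ($z=1$) and the sandwiched divergence ($z=\alpha$).

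The proof of (1) rests on Sibson's identity, which is not available for $z\neq1$. In fact, the direct analogue of (1) is false for the sandwiched divergence of every order other than one. We show that the correct statement, for $\alpha\in(1/2,\infty]$ and with $\sigma_{\mathcal W}$ the center, is

$$\sup_{\rho\in\mathcal W}D_{\alpha,\alpha}(\rho\|\sigma)\ \ge\ C_{\mathcal W}+D_{2-1/\alpha,\,1}(\sigma_{\mathcal W}\|\sigma).\tag{2}$$

The results for the whole family are as follows.

| Parameters | Capacity = radius | Unique center | Remainder in (1) |
|---|---|---|---|
| $\mathcal R_1$: $\alpha=1$; or $\alpha<1\le z$; or $\alpha>1$, $\frac12\le z\le1$ | yes | yes | $D_{\alpha,z}$, optimal |
| $\mathcal R_2$: $\alpha<1$, $1-\alpha<z<1$; or $\alpha>1$, $z>1$ | yes | yes | $D_{1+(\alpha-1)/z,\,1}$, optimal |
| $\mathcal R_3$: $\alpha>1$, $z<\frac12$ | yes | yes | quadratic; $D_{\alpha,z}$ fails |
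| $z=1-\alpha$ | yes | not in general | — |
| $z<1-\alpha$ | not in general | not in general | — |

The remainder we obtain on $\mathcal R_3$ is not claimed to be optimal. That region lies outside the range in which $D_{\alpha,z}$ satisfies the data processing inequality [6].

### A. Radius, Center, and Capacity

The classical results of [1] extend those of Kemperman [7], Augustin [8], and Csiszár [9]. The order one quantum theory is known in infinite dimensions; see Shirokov [10].

For other orders, the quantum capacity and radius were identified in finite dimensions by Mosonyi and Hiai [11], by Wilde, Winter, and Yang [12], and by Mosonyi and Ogawa [13], [14]. The paper [14] treats the $\alpha$-$z$ family using convexity in the second argument. For $z=1$, Sibson's identity was extended by Sharma and Warsi [15] and, to an operator algebraic setting, by Cheng, Gao, and Hsieh [16]. Once that identity is available, the argument of [1] gives (1) for $z=1$. Gao, Junge, and LaRacuente [17] use uniform convexity to obtain a unique minimizer of the sandwiched divergence over the states of a subalgebra.

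Several ingredients of our proof come from earlier work.

- The fixed point equation for the minimizer is due, in finite dimensions, to Hayashi and Tomamichel [18] and to Mosonyi and Ogawa [14].
- Lemma 2 rests on the concavity and convexity theorems of Epstein and of Carlen and Lieb [19], in the form provided by Hiai and Jenčová [5].
- Convexity along geometric means (Lemma 5) and the removal of singular parts of weak* limits (Lemma 4) are familiar devices.
- The passage from a Sibson type relation to the center follows the plan of [7] and [1].

For a singleton $\mathcal W$, (2) reduces to Jenčová's inequality $D_{2-1/\alpha,1}\le D_{\alpha,\alpha}$ [20].

### B. Main Contributions

1. Theorem 1 extends the minimax theorem of [1], with convex constraints, to every von Neumann algebra and every $z\ge1-\alpha$. This range includes parameters for which $D_{\alpha,z}$ is not convex in its second argument.
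2. Lemma 6 replaces Sibson's identity by an inequality, which yields the van Erven–Harremoës bound of Theorem 1. To the best of our knowledge, both are new for $\alpha\ne1$, $z\ne1$, even for $2\times2$ matrices.
3. Theorem 2 shows that the parameter ranges are exact and that the remainder is optimal on $\mathcal R_1\cup\mathcal R_2$.
4. Examples 5 and 6 give negative answers to two questions left open in [1].

### C. Notational Conventions

Throughout, $M$ is a von Neumann algebra and $L^t=L^t(M)$, $0<t\le\infty$, are its Haagerup spaces [21]. We identify $L^\infty$ with $M$ and $L^1$ with the predual $M_*$, so that $\omega(h)=\operatorname{tr}\omega h$. For $M=B(H)$, one may read $L^t$ as the Schatten class.

The set of normal states is $\mathcal S$, and "state" means normal state. The left support projection of $x$ is $\ell(x)$. The set of finitely supported probability mass functions on $\mathcal W$ is $\mathcal P(\mathcal W)$. Minima and maxima are denoted by $\wedge$ and $\vee$.

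An element of $L^t(M^n)$ is a tuple $y=(y_1,\dots,y_n)$ with $\|y\|_t^t=\sum_x\|y_x\|_t^t$, or $\|y\|_\infty=\max_x\|y_x\|$. Elements of $L^t(M)$ multiply tuples componentwise.

## II. Preliminaries

### A. Noncommutative $L^t$ Spaces

We use the following known facts.

- **(F1)** The space $L^t$ is complete, $\|\cdot\|_t^{t\wedge1}$ is subadditive, and $\|x\|_t=\|x^*\|_t=\|x^*x\|_{t/2}^{1/2}$. Hölder's inequality holds for all positive exponents. For $1\le t<\infty$, the trace is cyclic on $L^t\times L^{t'}$ and identifies the dual of $L^t$ with $L^{t'}$, where $1/t+1/t'=1$ [21].
- **(F2)** If $x,d\in L^t$ and $x^*x\le d^*d$, then $x=bd$ for a contraction $b\in M$ [22, §2]. Also, $yd=0$ if and only if $y\ell(d)=0$.
- **(F3)** For $\sigma\in\mathcal S$ and $t<\infty$, $\sigma^{1/t}M$ is dense in $\ell(\sigma)L^t$ and $M\sigma^{1/t}$ is dense in $L^t\ell(\sigma)$ [22, Lemma 2.2].
- **(F4)** For $0<t,\theta<\infty$, the map $x\mapsto x^\theta$ is continuous from $L^t_+$ to $L^{t/\theta}_+$ [23, Lemma 3.2].
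- **(F5)** If $1/u=1/q+1/r$, every bounded right $M$-module map $L^r\to L^u$ is left multiplication by some $y\in L^q$, and its norm is $\|y\|_q$ [22, Thm. 2.5], [24, Thm. 1.8].
- **(F6)** If $\gamma$ is a normal positive unital map, $B$ is a state on its codomain, $\tau=B\circ\gamma$, and $2\le t<\infty$, then $\|B^{1/t}\gamma(b)B^{1/t}\|_{t/2}\le\|\tau^{1/t}b\,\tau^{1/t}\|_{t/2}$ [5, Lemma 3.1].

Lemmas 1–4 are proved in the Appendix. The first lets us differentiate norms for all exponents, without any faithfulness assumption.

**Lemma 1.** *Let $\omega\in\mathcal S$, $0<t<\infty$, and $\kappa_t=4\lceil t/2\rceil$.*

*(a) For $g\in M$, $\|\omega^{1/t}g\|_t$ is nondecreasing in $t$. It equals $\omega(gg^*)^{1/2}$ at $t=2$.*

*(b) For self-adjoint $h\in M$, $\ \big|\ln\|\omega^{1/t}e^h\|_t-\omega(h)\big|\le\kappa_t\|h\|^2$.*

**Lemma 2.** *Let $B=(B_1,\dots,B_n)$ be a state on $M^n$, let $\tau=\sum_xB_x$, and let $K\in M$.*

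*(a) If $0<t<\infty$ and $m=t\vee2$, then $\|B^{1/t}K\|_t\le\|\tau^{1/m}K\|_m$.*

*(b) If $1\le t<\infty$ and $m=t\wedge2$, then $\|B^{1/t}K\|_t\ge\|\tau^{1/m}K\|_m$.*

### B. The Rényi Divergence

The parameter pairs we consider are $(\alpha,z)\in(0,\infty)^2$ with $\alpha\ne1$, together with $(1,1)$ and $(\infty,\infty)$. For $\alpha\neq1$ we put

$$q=2z,\qquad r=\frac{2z}{|\alpha-1|},\qquad u=\frac{2z}{\alpha},\tag{3}$$

with $(q,r,u)=(\infty,2,2)$ for $(\infty,\infty)$. Thus $1/q=1/u+1/r$ if $\alpha<1$, and $1/u=1/q+1/r$ if $\alpha>1$. For $\alpha<1$, the condition $z\ge1-\alpha$ reads $r\ge2$.

**Definition 1.** For $\rho,\sigma\in\mathcal S$, $D_{1,1}(\rho\|\sigma)$ is Araki's relative entropy, and

$$D_{\alpha,z}(\rho\|\sigma)=\begin{cases}-r\ln\|\rho^{1/u}\sigma^{1/r}\|_q&\alpha<1,\\[2pt] r\ln\inf\{\|y\|_q:\ y\in L^q,\ \rho^{1/u}=y\sigma^{1/r}\}&\alpha>1,\end{cases}\tag{4}$$

where $\inf\emptyset=\infty$.

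This is the usual definition [5, Def. 2.1, Lemma 2.3]. For invertible matrices and finite $\alpha\neq 1$ it equals $\frac1{\alpha-1}\ln\operatorname{tr}\big(\sigma^{\frac{1-\alpha}{2z}}\rho^{\frac\alpha z}\sigma^{\frac{1-\alpha}{2z}}\big)^z$. The pair $(\infty,\infty)$ gives the max-relative entropy. We drop the subscripts when the parameters are fixed.

**Lemma 3.** *For each parameter pair, $D$ is jointly lower semicontinuous in norm. There is a $c>0$, depending only on the pair, such that $D(\rho\|\sigma)\ge c\|\rho-\sigma\|_1^2$.*

For $\alpha<1$, the next lemma takes the place of compactness of $\mathcal S$.

**Lemma 4.** *Let $\alpha<1$ and $z\ge1-\alpha$, and put $Q(\rho\|\sigma)=\|\rho^{1/u}\sigma^{1/r}\|_q^q$ for $\sigma\in L^1_+$. Then $Q(\rho\|\cdot)$ is concave and nondecreasing. Every net in $\mathcal S$ has a subnet $(\sigma_i)$ for which some $\sigma\in\mathcal S$ satisfies*

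$$\limsup_iQ(\rho\|\sigma_i)\le Q(\rho\|\sigma)\qquad\forall\rho\in\mathcal S.$$

The regions $\mathcal R_1,\mathcal R_2,\mathcal R_3$ of the table partition the pairs with $z>1-\alpha$. The pair $(\infty,\infty)$ belongs to $\mathcal R_2$. Let $\beta=1+(\alpha-1)/z$, with $\beta=2$ for $(\infty,\infty)$.

**Definition 2.** The *remainder* is

$$R(\tau\|\sigma)=\begin{cases}D_{\alpha,z}(\tau\|\sigma)&\text{on }\mathcal R_1,\\ D_{\beta,1}(\tau\|\sigma)&\text{on }\mathcal R_2,\\ \frac r{16\kappa_r}\|\tau-\sigma\|_1^2&\text{on }\mathcal R_3.\end{cases}\tag{5}$$

By Lemma 3, $R$ is jointly lower semicontinuous and is at least a positive multiple of $\|\tau-\sigma\|_1^2$. On $\mathcal R_1\cup\mathcal R_2$ with $\alpha\neq1$, it arises from (4) by keeping $r$ and replacing $q$ by an exponent $m$:

$$R(\tau\|\sigma)=\begin{cases}-r\ln\|\tau^{1/m-1/r}\sigma^{1/r}\|_m,\quad m=q\vee2,&\alpha<1,\\[2pt] r\ln\inf\{\|y\|_m:\tau^{1/m+1/r}=y\sigma^{1/r}\},\quad m=q\wedge2,&\alpha>1.\end{cases}\tag{6}$$

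### C. The Rényi Information and Mean

**Definition 3.** For a prior $p$ with masses $p_1,\dots,p_n>0$ on states $\rho_1,\dots,\rho_n$, let

$$D(p,\sigma)=\frac1{\alpha-1}\ln\sum_xp_xe^{(\alpha-1)D(\rho_x\|\sigma)}.$$

This is read as $\sum_xp_xD(\rho_x\|\sigma)$ for $\alpha=1$ and as $\max_xD(\rho_x\|\sigma)$ for $\alpha=\infty$. The *Rényi information* is $I(p)=\inf_{\sigma\in\mathcal S}D(p,\sigma)$, and a minimizer is a *Rényi mean*.

The quantity $D(p,\sigma)$ is the divergence between the joint input-output state and $p\otimes\sigma$. It is nonnegative and lower semicontinuous in $\sigma$ by Lemma 3.

For $\alpha\neq1$ let $a=(p_x^{1/q}\rho_x^{1/u})_x\in L^u(M^n)$. We record the minimization in a homogeneous form.

If $\alpha<1$, then $D(p,\sigma)=-r\ln\|a\sigma^{1/r}\|_q$, and $\sigma=\rho_1$ shows that $I(p)<\infty$. Since $\|ad\|_q=\|a|d^*|\|_q$,

$$\|ad\|_q\le e^{-I(p)/r}\|d\|_r\qquad\forall d\in L^r.\tag{7}$$

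If $\alpha>1$, put $N(d)=\inf\{\|y\|_q:y\in L^q(M^n),\ a=yd\}$ for nonzero $d\in L^r$. Then $D(p,\sigma)=r\ln N(\sigma^{1/r})$. By (F2), a finite infimum is attained by the unique solution with $y=y\ell(d)$, which we call the *minimal solution*. Also by (F2), $N(d)$ depends only on $d^*d$ and is nonincreasing in it. Hence

$$N(d)\,\|d\|_r\ge e^{I(p)/r}\qquad\forall d\in L^r\setminus\{0\}.\tag{8}$$

For $d=(\sum_x\rho_x^{2/r})^{1/2}$, (F2) gives $\rho_x^{1/r}=b_xd$ with $b_x\in M$, so $N(d)<\infty$ and $I(p)<\infty$. Finally, let $\sigma[\epsilon\tau]$ be the state proportional to $(\sigma^{2/r}+\epsilon\tau^{2/r})^{r/2}$. By (F4) and the monotonicity of $N$, as $\epsilon\downarrow0$,

$$\sigma[\epsilon\tau]\to\sigma\quad\text{and}\quad\limsup D(p,\sigma[\epsilon\tau])\le D(p,\sigma).\tag{9}$$

For $\alpha>1$, convexity in $\sigma$ may fail. We use a quantitative convexity along geometric means instead.

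**Lemma 5.** *If $\alpha>1$, then for all $\sigma_0,\sigma_1\in\mathcal S$,*

$$\tfrac12D(p,\sigma_0)+\tfrac12D(p,\sigma_1)\ge I(p)+\frac r{32\kappa_r}\|\sigma_0-\sigma_1\|_1^2.$$

*Proof.* Assume the left side is finite. By (9), it suffices to treat $\sigma_0[\epsilon\sigma_1]$ and $\sigma_1[\epsilon\sigma_0]$. So we may assume that each of $\sigma_0^{2/r},\sigma_1^{2/r}$ is dominated by a multiple of the other.

The two states then have a common support $e$. By (F2), $\sigma_1^{1/r}=b\sigma_0^{1/r}$ with $b$ invertible in $eMe$. Put

$$g=|b|+1-e,\qquad d_0=\sigma_0^{1/r},\qquad d_1=gd_0,\qquad d=g^{1/2}d_0.$$

Then $|d_1|=\sigma_1^{1/r}$ and $|d|^2=d_0d_1$. If $y$ is the minimal solution for $d_0$, then $yg^{-1}$ is the minimal solution for $d_1$, and $yg^{-1/2}$ is a solution for $d$. Hölder's inequality gives

$$N(d)^2\le\|yg^{-1}y^*\|_{q/2}\le\|yg^{-1}\|_q\|y\|_q=N(d_1)N(d_0).$$

Let $\omega$ be the state proportional to $|d|^r$, and let $h\in M$ be self-adjoint. By Hölder's inequality and Lemma 1(b),

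$$\begin{aligned}\|d\|_r^2=\|\omega^{1/r}d_0d_1\omega^{1/r}\|_{r/4}&\le\|\omega^{1/r}e^{h}\|_r\,\|e^{-h}d_0\|_r\,\|d_1e^{h}\|_r\,\|e^{-h}\omega^{1/r}\|_r\\&\le\exp\big(-(\sigma_0-\sigma_1)(h)+4\kappa_r\|h\|^2\big).\end{aligned}$$

Let $\delta=\|\sigma_0-\sigma_1\|_1$, and choose a self-adjoint contraction $v$ with $(\sigma_0-\sigma_1)(v)=\delta$. The choice $h=\delta v/(8\kappa_r)$ gives $\ln\|d\|_r\le-\delta^2/(32\kappa_r)$. Inserting the two estimates in (8) proves the lemma. ∎

The following lemma is our substitute for Sibson's identity.

**Lemma 6.** *If $z>1-\alpha$, every prior $p$ has a unique Rényi mean $\sigma_p$, and*

$$D(p,\sigma)\ge I(p)+R(\sigma_p\|\sigma)\qquad\forall\sigma\in\mathcal S.\tag{10}$$

*Proof.* For $\alpha=1$, (10) holds with equality and $\sigma_p=\sum_xp_x\rho_x$, by Donald's identity [25, Ch. 5]. Let $\alpha\ne1$. Uniqueness follows from (10), so it suffices to find one mean and prove (10) for it.

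(i) *A mean exists.* For $\alpha<1$, apply Lemma 4 to a minimizing sequence. For $\alpha>1$, a minimizing sequence is Cauchy by Lemma 5, and its limit is a mean by lower semicontinuity.

Fix a mean $\tau$ and put $d=\tau^{1/r}$. On $\mathcal R_3$, (10) is Lemma 5 with $\sigma_0=\tau$. In the other cases, let $y=ad$ if $\alpha<1$, and let $y$ be the minimal solution of $a=yd$ if $\alpha>1$. Thus $\|y\|_q$ equals $e^{-I(p)/r}$ or $e^{I(p)/r}$, respectively.

(ii) *The fixed point equation for $q<\infty$.* Let $B_x=|y_x|^q/\|y\|_q^q$. Then $B$ is a state on $M^n$, and $\|yK\|_q=\|y\|_q\|B^{1/q}K\|_q$ for $K\in M$. Let $h\in M$ be self-adjoint. Applying (7) to $de^h$, or (8) to $e^{-h}d$, gives

$$\|B^{1/q}e^h\|_q\le\|de^h\|_r\quad(\alpha<1),\qquad\quad\|B^{1/q}e^h\|_q\,\|e^{-h}d\|_r\ge1\quad(\alpha>1).$$

By Lemma 1(b), the linear form $\sum_xB_x(h)-\tau(h)$ is bounded on one side by $O(\|h\|^2)$. It therefore vanishes, so

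$$\sum_xB_x=\tau.\tag{11}$$

(iii) *The case $\alpha<1$.* Here $m=q\vee2<r$. Let $e=\ell(\tau)$ and $f=1-e$. We first show that $af=0$. Every $v\in L^q(M^n)$ satisfies

$$\|ve\|_q^m+\|vf\|_q^m\le\|v\|_q^m.$$

For $q\le2$, this is Lemma 1(a) applied to the state proportional to $|v|^q$. For $q\ge2$, the left side is $\|e|v|^2e+f|v|^2f\|_{q/2}^{q/2}$. The operator inside this norm is the average of $|v|^2$ and $(e-f)|v|^2(e-f)$, so the triangle inequality applies.

Take $v=a(d+\epsilon\omega^{1/r})$, where $\omega$ is a state supported in $f$. By (7),

$$\|y\|_q^m+\epsilon^m\|a\omega^{1/r}\|_q^m\le\|y\|_q^m(1+\epsilon^r)^{m/r}.$$

Since $m<r$, letting $\epsilon\downarrow0$ gives $a\omega^{1/r}=0$. If some $a_xf$ were nonzero, the state $\omega$ proportional to $|a_xf|^u$ would contradict this. Hence $af=0$.

Now let $\sigma\in\mathcal S$. By (F3), there are $K_j\in M$ with $dK_j\to e\sigma^{1/r}$. Then $yK_j\to a\sigma^{1/r}$ and $\tau^{1/m}K_j\to\tau^{1/m-1/r}\sigma^{1/r}$. By (11) and Lemma 2(a), $\|yK_j\|_q\le\|y\|_q\|\tau^{1/m}K_j\|_m$. In the limit,

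$$\|a\sigma^{1/r}\|_q\le\|y\|_q\,\|\tau^{1/m-1/r}\sigma^{1/r}\|_m.$$

By (6), this is (10).

(iv) *The case $\alpha>1$, $q\ge1$.* Here $m=q\wedge2$. We claim that

$$\|yK\|_q\ge\|y\|_q\,\|\tau^{1/m}K\|_m\qquad\forall K\in M.\tag{12}$$

For $q<\infty$, this follows from (11) and Lemma 2(b).

For $q=\infty$, consider the convex function $\psi(k)=\|yky^*\|_\infty/\|y\|_\infty^2$ on $M_+$. Put $k_t=1+t(KK^*-1)$ for $0<t<1$. Since $a=(yk_t^{1/2})(k_t^{-1/2}d)$, (8) and Lemma 1(b) give

$$\psi(k_t)\ge\|k_t^{-1/2}d\|_r^{-2}=1+t\big(\tau(KK^*)-1\big)+O(t^2).$$

Convexity and $\psi(1)=1$ give $\psi(KK^*)\ge1+(\psi(k_t)-1)/t$. Letting $t\downarrow0$ proves (12).

Suppose first that $d=K\sigma^{1/r}$ for some $K\in M$, which we may choose with $K=K\ell(\sigma)$. Then $yK$ is the minimal solution for $\sigma^{1/r}$, and $\tau^{1/m+1/r}=(\tau^{1/m}K)\sigma^{1/r}$. So (12) and (6) give

$$D(p,\sigma)=r\ln\|yK\|_q\ge I(p)+r\ln\|\tau^{1/m}K\|_m\ge I(p)+R(\tau\|\sigma).$$

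For arbitrary $\sigma$, this applies to $\sigma[\epsilon\tau]$ by (F2). Then (9) and the lower semicontinuity of $R$ give (10). ∎

## III. The Rényi Center

For nonempty sets $\mathcal W\subset\mathcal S$ and $\mathcal A\subset\mathcal P(\mathcal W)$, define

$$C_{\mathcal A}=\sup_{p\in\mathcal A}I(p),\qquad S_{\mathcal A}(\sigma)=\sup_{p\in\mathcal A}D(p,\sigma).$$

We call $C_{\mathcal A}$ the *capacity*, $\inf_\sigma S_{\mathcal A}(\sigma)$ the *radius*, and a minimizer of $S_{\mathcal A}$ a *center*. When $\mathcal A=\mathcal P(\mathcal W)$ we use the subscript $\mathcal W$. In that case $S_{\mathcal W}(\sigma)=\sup_{\rho\in\mathcal W}D(\rho\|\sigma)$.

**Theorem 1.** *Let $M$ be any von Neumann algebra, $\mathcal W$ any nonempty set of normal states, and $\mathcal A\subset\mathcal P(\mathcal W)$ nonempty and convex. If $z\ge1-\alpha$, then*

$$C_{\mathcal A}=\min_{\sigma\in\mathcal S}S_{\mathcal A}(\sigma).\tag{13}$$

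*If $z>1-\alpha$ and $C_{\mathcal A}<\infty$, the center $\sigma_{\mathcal A}$ is unique, and*

$$S_{\mathcal A}(\sigma)\ge C_{\mathcal A}+R(\sigma_{\mathcal A}\|\sigma)\qquad\forall\sigma\in\mathcal S.\tag{14}$$

*In that case $\|\sigma_{p_i}-\sigma_{\mathcal A}\|_1\to0$ for every sequence $(p_i)$ in $\mathcal A$ with $I(p_i)\to C_{\mathcal A}$.*

Taking $z=\alpha$ in (14) gives (2). The next theorem, proved in §IV-A, shows that the parameter ranges are exact and that the remainder is optimal on $\mathcal R_1\cup\mathcal R_2$.

**Theorem 2.**

*(a) If $z<1-\alpha$, there is a set of density matrices whose capacity is smaller than its radius. If $z\le1-\alpha$, there is a set of two density matrices with finite radius and more than one center.*

*(b) Let $(\alpha,z)\in\mathcal R_1\cup\mathcal R_2$, and let $\tau,\sigma$ be any invertible density matrices of the same size. There is a finite $\mathcal W$ with center $\tau$ such that $S_{\mathcal W}(\sigma)=C_{\mathcal W}+R(\tau\|\sigma)$.*

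*(c) Let $z>1-\alpha$. The bound $S_{\mathcal W}(\sigma)\ge C_{\mathcal W}+D_{\alpha,z}(\sigma_{\mathcal W}\|\sigma)$ holds for all $M$, all $\sigma$, and all $\mathcal W$ of finite capacity if and only if $(\alpha,z)\in\mathcal R_1$.*

### A. The Minimax Theorem

*Proof of Theorem 1.* Write $C=C_{\mathcal A}$. Clearly $S_{\mathcal A}(\sigma)\ge C$ for every $\sigma$, so we may assume $C<\infty$. Steps (i)–(iii) treat $z>1-\alpha$.

Let $\phi(t)=e^{(\alpha-1)t}/(\alpha-1)$, with $\phi(t)=t$ for $\alpha=1$. For finite $\alpha$, $\phi$ is continuous and strictly increasing, and $\phi(D(p,\sigma))$ is affine in $p$. For $p,p'\in\mathcal A$, $0<t<1$, and $\bar p=(1-t)p'+tp$, it follows that

$$\phi(C)\ge\phi(I(\bar p))=(1-t)\,\phi(D(p',\sigma_{\bar p}))+t\,\phi(D(p,\sigma_{\bar p})).\tag{15}$$

For $\alpha=\infty$, the corresponding relation is

$$C\ge I(\bar p)=D(p',\sigma_{\bar p})\vee D(p,\sigma_{\bar p}).\tag{16}$$

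(i) *The means of optimal sequences converge to a common limit.* Let $I(p_i)\to C$ and $\bar p=(p_i+p_j)/2$. By Lemma 6, there is a $c>0$ such that

$$D(p_k,\sigma_{\bar p})\ge I(p_k)+c\|\sigma_{p_k}-\sigma_{\bar p}\|_1^2\qquad\text{for }k\in\{i,j\}.$$

By (15) or (16), both norms tend to zero as $i,j\to\infty$. Hence $(\sigma_{p_i})$ is Cauchy and converges to a state $\sigma_{\mathcal A}$. Interlacing two optimal sequences shows that the limit does not depend on the sequence.

(ii) *The limit satisfies $S_{\mathcal A}(\sigma_{\mathcal A})\le C$.* Fix $p\in\mathcal A$. For finite $\alpha$, let $\epsilon_i=\phi(C)-\phi(I(p_i))$, and choose $t_i\in(0,1)$ with $t_i\to0$ and $\epsilon_i/t_i\to0$. For $\bar p_i=(1-t_i)p_i+t_ip$, (15) gives

$$\phi(C)\ge\phi(I(\bar p_i))\ge(1-t_i)\,\phi(I(p_i))+t_i\,\phi(D(p,\sigma_{\bar p_i})).$$

Since $D\ge0$, this implies $I(\bar p_i)\to C$. It also implies $\phi(D(p,\sigma_{\bar p_i}))\le\phi(C)+\epsilon_i/t_i$, so $\limsup_iD(p,\sigma_{\bar p_i})\le C$. For $\alpha=\infty$, both conclusions follow from (16) with $t_i=1/2$.

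By (i), $\sigma_{\bar p_i}\to\sigma_{\mathcal A}$. Lower semicontinuity then gives $D(p,\sigma_{\mathcal A})\le C$. This proves (13).

(iii) *The bound and uniqueness.* Lemma 6 gives $S_{\mathcal A}(\sigma)\ge I(p_i)+R(\sigma_{p_i}\|\sigma)$. Letting $i\to\infty$ and using the lower semicontinuity of $R$ proves (14). Since $R(\sigma_{\mathcal A}\|\sigma)>0$ for $\sigma\ne\sigma_{\mathcal A}$, the center is unique.

(iv) *The boundary $z=1-\alpha$.* Let

$$F(p,\sigma)=\sum_\rho p(\rho)Q(\rho\|\sigma),\qquad\gamma=e^{(\alpha-1)C}=\inf_{p\in\mathcal A}\sup_\sigma F(p,\sigma).$$

For finite $J\subset\mathcal A$, let $V_J$ be the set of $v\in\mathbb R^J$ for which some state $\sigma$ satisfies $v_p\le F(p,\sigma)$ for all $p\in J$. By Lemma 4, $V_J$ is convex and closed.

Suppose $(\gamma,\dots,\gamma)\notin V_J$. Since $V_J$ is closed under decreasing coordinates, a strictly separating functional has nonnegative coefficients. After normalization, these define a mixture $\bar p\in\mathcal A$ with $\sup_\sigma F(\bar p,\sigma)<\gamma$, a contradiction.

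Thus some $\sigma_J$ satisfies $F(p,\sigma_J)\ge\gamma$ for all $p\in J$. Applying Lemma 4 to the net $(\sigma_J)$ gives a state $\sigma$ with $F(p,\sigma)\ge\gamma$ for all $p\in\mathcal A$. That is, $S_{\mathcal A}(\sigma)\le C$. ∎

### B. The Commutative Case

Given a measurable space, choose a maximal family $(\nu_j)$ of mutually singular probability measures on it. Every probability measure is a countable sum of measures, each absolutely continuous with respect to some $\nu_j$. The probability measures are therefore exactly the normal states of $M=\bigoplus_jL^\infty(\nu_j)$. On this algebra, $D_{\alpha,z}$ is the classical $D_\alpha$ for every $z$.

Theorem 1 thus contains [1, Thms. 1 and 2]. With $z=1$, it also contains (1) for every finite order.

At order infinity, our proofs use only $q=\infty$ and $u=r$, and not the value $r=2$. In the commutative case they give the remainder $D_{1+2/r}$ for every $r>0$. Letting $r\downarrow0$ recovers (1) for $\alpha=\infty$.

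## IV. Examples

### A. Sets of Density Matrices

For a pure state $\psi$ and $\alpha\neq1$, (4) gives

$$D_{\alpha,z}(\psi\|\omega)=\frac1{\beta-1}\ln\langle\psi|\omega^{1-\beta}|\psi\rangle.\tag{17}$$

For $\alpha>1$, the value is infinite if $\psi$ is not in the range of $\omega$.

**Example 1 (non-unique centers).** Let $z\le1-\alpha$, so that $s=1-\beta\ge1$. Let $\mathcal W$ consist of the two basis states of $\mathbb C^2$. Since $\operatorname{tr}\omega^s\le1$, (17) gives $S_{\mathcal W}(\omega)\ge(\ln2)/s$. Equality holds for every pure state whose two coordinates have equal modulus.

**Example 2 (capacity below radius).** Let $z<1-\alpha$, and let $\mathcal W$ be the set of all pure states of $\mathbb C^n$. By (17), $S_{\mathcal W}(\omega)=-\ln\lambda_{\min}(\omega)$, so the radius is $\ln n$.

Let $v$ be a uniformly random unit vector. For any unit vector $\psi$, the variable $T=n|\langle\psi|v\rangle|^2$ has $\mathbb ET=1$ and $\mathbb ET^2=2n/(n+1)\le2$. Hölder's inequality gives $\mathbb ET^z\ge2^{z-1}$. Hence, for every prior, some pure state $v$ satisfies $\sum_xp_x|\langle\psi_x|v\rangle|^{2z}\ge2^{z-1}n^{-z}$. It follows that

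$$C_{\mathcal W}\le\frac{z\ln n+(1-z)\ln2}{1-\alpha},$$

which is less than $\ln n$ for large $n$.

**Example 3 (equality on $\mathcal R_2$).** Let $(\alpha,z)\in\mathcal R_2$, let $\tau,\sigma$ be invertible density matrices, and put $\bar\rho=\tau^\beta/\operatorname{tr}\tau^\beta$. Let $\Gamma$ be the compact convex set of density matrices that give $\tau^{1-\beta}$ and $\sigma^{1-\beta}$ the same expectations as $\bar\rho$ does.

Every extreme point of $\Gamma$ is pure. Indeed, the Hermitian matrices supported on a subspace of dimension at least two form a real space of dimension at least four. The three linear constraints therefore leave a direction in which a mixed state can be perturbed both ways.

So $\bar\rho$ is a mixture of a finite set $\mathcal W\subset\Gamma$ of pure states. By (17), for every state $\omega$,

$$S_{\mathcal W}(\omega)\ge\frac1{\beta-1}\ln\operatorname{tr}\bar\rho\,\omega^{1-\beta}=\frac{\ln\operatorname{tr}\tau^\beta}{1-\beta}+D_{\beta,1}(\tau\|\omega).$$

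By the definition of $\Gamma$, equality holds for $\omega=\tau$ and for $\omega=\sigma$. Thus $\tau$ is the center, and $S_{\mathcal W}(\sigma)=C_{\mathcal W}+D_{\beta,1}(\tau\|\sigma)$.

**Example 4 (failure of the classical form on $\mathcal R_3$).** Let $\alpha>1$ and $q=2z<1$. In $\mathbb C^2$, put $w=(e_1+e_2)/\sqrt2$ and

$$B_1=\epsilon ww^*,\qquad B_2=e_2e_2^*,\qquad\tau=B_1+B_2,\qquad K=e_1e_1^*.$$

Then $\sum_x\|B_x^{1/q}K\|_q^q=2^{-q/2}\epsilon$. The eigenvalues $\lambda_1,\lambda_2$ of $\tau$ tend to $1$ and $0$ as $\epsilon\downarrow0$, and

$$\|\tau^{1/q}K\|_q\ge|(\tau^{1/q})_{21}|=\frac\epsilon2\cdot\frac{\lambda_1^{1/q}-\lambda_2^{1/q}}{\lambda_1-\lambda_2}.$$

Since $q<1$, for small $\epsilon$ we obtain

$$\sum_x\|B_x^{1/q}K\|_q^q<\|\tau^{1/q}K\|_q^q.\tag{18}$$

Perturb $K$ to an invertible matrix, preserving (18). Then rescale $B$ and $K$ so that $\tau$ and $\sigma=|K^{-1}\tau^{1/r}|^r$ are states.

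Let $\eta_x=|B_x^{1/q}\tau^{1/r}|^u$. On the direct sum of two copies of the $2\times2$ matrices, let $\mathcal W$ consist of the normalizations of $\eta_1\oplus\eta_2$ and $\eta_2\oplus\eta_1$. Write $\hat\omega=\frac12(\omega\oplus\omega)$. The center is unique, hence invariant under the swap, hence of the form $\hat\omega$. For singular $\omega$ we have $S_{\mathcal W}(\hat\omega)=\infty$. For invertible $\omega$,

$$S_{\mathcal W}(\hat\omega)=\text{const}+r\ln\|B^{1/q}\tau^{1/r}\omega^{-1/r}\|_q.$$

Write $\omega^{1/r}=|e^{-h}\tau^{1/r}|$ with $h$ Hermitian. The last norm is then $\|B^{1/q}e^h\|_q$. The function

$$t\mapsto\ln\|B^{1/q}e^{th}\|_q+\ln\|e^{-th}\tau^{1/r}\|_r$$

is continuous, and it is midpoint convex by Hölder's inequality as in Lemma 5. By Lemma 1(b), it vanishes at $t=0$ together with its derivative. Its value at $t=1$ is therefore nonnegative, which shows that $\hat\tau$ is the center.

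Finally, $\tau^{1/r}\sigma^{-1/r}=KU$ for a unitary $U$. So (18) gives

$$S_{\mathcal W}(\hat\sigma)-C_{\mathcal W}=r\ln\|B^{1/q}K\|_q<r\ln\|\tau^{1/q}K\|_q=D_{\alpha,z}(\hat\tau\|\hat\sigma).$$

*Proof of Theorem 2.* Part (a) follows from Examples 1 and 2. For (b), take $\mathcal W=\{\tau\}$ on $\mathcal R_1$ and use Example 3 on $\mathcal R_2$.

For (c), the bound holds on $\mathcal R_1$ by Theorem 1 and fails on $\mathcal R_3$ by Example 4. On $\mathcal R_2$ we have $\beta<\alpha$. Distinct commuting invertible states therefore satisfy $D_{\beta,1}(\tau\|\sigma)<D_{\alpha,z}(\tau\|\sigma)$, and Example 3 shows that the bound fails. ∎

### B. Sets of Probability Measures

In this subsection, $C_\alpha$ and $\nu_\alpha$ denote the classical capacity and center of order $\alpha$.

**Example 5 (the center is not monotone in the order).** Conjecture 1 of [1] asserts that the measure $e^{\frac{\alpha-1}\alpha C_\alpha}\nu_\alpha$ is nondecreasing in $\alpha$. Consider

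$$w_1=\tfrac1{66}(64,1,1,0),\quad w_2=\tfrac1{66}(1,64,1,0),\quad w_3=\tfrac1{66}(1,1,64,0),\quad w_4=\tfrac15(2,2,0,1).$$

By symmetry, the set $\{w_1,w_2,w_3\}$ has center $\upsilon=\frac13(1,1,1,0)$ and capacity $D_\alpha(w_1\|\upsilon)$. For $\alpha<1$, the inequality $D_\alpha(w_4\|\upsilon)\le D_\alpha(w_1\|\upsilon)$ is equivalent to

$$2(2/5)^\alpha\ge(64^\alpha+2)/66^\alpha.$$

At $\alpha=1/2$ this holds, because $8/5>100/66$. Hence $\upsilon$ is also the order $1/2$ center of $\{w_1,\dots,w_4\}$, and it gives the fourth letter no mass.

At $\alpha=1/4$ it fails, because $2/5<(1+\sqrt2)^4/66$. The order $1/4$ center of the four measures is proportional to $(\sum_xp_xw_x^{1/4})^4$ for an optimal prior $p$ [1, Lemma 17]. If $p_4=0$, the center would be $\upsilon$ and the capacity would be $D_{1/4}(w_1\|\upsilon)$. This contradicts $D_{1/4}(w_4\|\upsilon)>D_{1/4}(w_1\|\upsilon)$.

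So $\nu_{1/4}$ gives the fourth letter positive mass while $\nu_{1/2}$ does not. The conjecture is false.

**Example 6 (order zero).** On a countable space, $D_0(w\|\nu)=-\ln\nu(\operatorname{supp}w)$. The continuity of $C_\alpha$ at zero is left open in the footnote to [1, Lemma 15(f)]. It can fail. For the set of all strictly positive distributions on two points, $C_0=0$. For $\alpha>0$, however, lower semicontinuity gives $\sup_wD_\alpha(w\|\nu)\ge\max_y\ln(1/\nu(y))\ge\ln2$, so $C_\alpha\geq\ln 2$.

The minimax equality also fails at order zero. Let $w_n$ have support $\{n,n+1,\dots\}$ for $n\ge1$. Any finitely many of these supports intersect, so $C_0=0$. On the other hand, $\sup_nD_0(w_n\|\nu)=\infty$ for every probability measure $\nu$.

## V. Discussion

Theorems 1 and 2 determine where the minimax equality, the uniqueness of the center, and the classical form of the van Erven–Harremoës bound hold in the $\alpha$-$z$ family. On $\mathcal R_1\cup\mathcal R_2$ they also identify the best remainder, which is attained either by a single state or by finitely many pure states.

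Two problems remain open.

- On $\mathcal R_3$, the argument of Lemma 6 leads to minimizing $\sum_x\|B_x^{1/q}K\|_q^q$ over all decompositions $\tau=\sum_xB_x$, with $q<1$. Example 4 shows that the trivial decomposition need not be optimal. We have no closed form for the minimum, and so have proved only a quadratic remainder there.
- The log-Euclidean divergence, obtained as $z\to\infty$ with $\alpha$ fixed, is not covered. The formal limit of (5) suggests the log-Euclidean divergence itself as remainder for $\alpha<1$, and the relative entropy for $\alpha>1$.

## Appendix: Deferred Proofs

*Proof of Lemma 1.* (a) For $t<t_1$, write $\omega^{1/t}g=\omega^{1/t-1/t_1}\cdot\omega^{1/t_1}g$ and apply Hölder's inequality.

(b) Let $n=\lceil t/2\rceil$, $\eta=2\|h\|$, and $k=e^{2h}-1$. Then $\|k\|\le e^\eta-1$ and $\omega(k)\le2\omega(h)+e^\eta-1-\eta$. Expand

$$\|\omega^{1/2n}e^h\|_{2n}^{2n}=\operatorname{tr}\big(\omega^{1/2n}(1+k)\omega^{1/2n}\big)^n$$

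in powers of $k$. The terms of degree at most one sum to $1+n\omega(k)$. Each term of degree $j$ has modulus at most $\|k\|^j$, by Hölder's inequality. The total is therefore at most

$$1+2n\omega(h)+e^{n\eta}-1-n\eta.$$

If $n\eta\le1$, then $e^{n\eta}-1-n\eta\le(n\eta)^2$, and (a) gives $\ln\|\omega^{1/t}e^h\|_t\le\omega(h)+2n\|h\|^2$. If $n\eta>1$, then

$$\ln\|\omega^{1/t}e^h\|_t\le\|h\|\le\omega(h)+2\|h\|\le\omega(h)+4n\|h\|^2.$$

The lower bound follows from the upper bound for $-h$, because $1=\|\omega^{2/t}\|_{t/2}\le\|\omega^{1/t}e^h\|_t\|e^{-h}\omega^{1/t}\|_t$. ∎

*Proof of Lemma 2.* By Lemma 1(a) applied in $M^n$, $\|B^{1/t}K\|_t$ is nondecreasing in $t$ and equals $\|\tau^{1/2}K\|_2$ at $t=2$. This proves (a) for $t\le2$ and (b) for $t\ge2$. Part (a) for $t\ge2$ is (F6), with $b=KK^*$ and $\gamma$ the diagonal embedding $M\to M^n$. Part (b) for $t=1$ is the triangle inequality.

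Let $1<t<2$, so that $t'>2$. For $L\in M$, Hölder's inequality and (a) give

$$\big|\operatorname{tr}\tau^{1/t}KL\tau^{1/t'}\big|=\Big|\sum_x\operatorname{tr}B_x^{1/t}KLB_x^{1/t'}\Big|\le\|B^{1/t}K\|_t\,\|LB^{1/t'}\|_{t'}\le\|B^{1/t}K\|_t\,\|L\tau^{1/t'}\|_{t'}.$$

By (F3), the elements $L\tau^{1/t'}$ are dense in $L^{t'}\ell(\tau)$. By duality, they determine the norm of $\tau^{1/t}K$. This proves (b). ∎

*Proof of Lemma 3.* For $\alpha=1$, see [25, Ch. 5]. For $\alpha<1$, the norm in (4) is continuous by (F4), and for self-adjoint $h\in M$,

$$e^{-D(\rho\|\sigma)/r}\le\|\rho^{1/u}e^{-h}\|_u\,\|e^h\sigma^{1/r}\|_r.$$

For $\alpha>1$ and $\lambda<\infty$, we claim that

$$e^{D(\rho\|\sigma)/r}\le\lambda\iff\|\rho^{1/u}g\|_u\le\lambda\|\sigma^{1/r}g\|_r\quad\forall g\in M.\tag{19}$$

The forward implication is Hölder's inequality. Conversely, by (F3), the map $\sigma^{1/r}g\mapsto\rho^{1/u}g$ extends to a right module map $\ell(\sigma)L^r\to L^u$ of norm at most $\lambda$. Precompose it with left multiplication by $\ell(\sigma)$ and apply (F5). This gives $y$ with $\|y\|_q\le\lambda$ and $\rho^{1/u}=y\sigma^{1/r}$. The right side of (19) is a closed condition on $(\rho,\sigma)$ by (F4), which proves lower semicontinuity.

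Take $g=e^h$ in (19). In both cases, Lemma 1(b) now gives

$$D(\rho\|\sigma)/r\ge(\rho-\sigma)(h)-(\kappa_u+\kappa_r)\|h\|^2.$$

Optimizing over $h$ proves the lemma with $c=r/(4\kappa_u+4\kappa_r)$. ∎

*Proof of Lemma 4.* By [5, Thm. 2.4(i)],

$$Q(\rho\|\sigma)=\inf_g\big\{\alpha\|\rho^{1/u}g^{-1}\|_u^u+(1-\alpha)\|\sigma^{1/r}g\|_r^r\big\},$$

where $g$ ranges over the positive invertible elements of $M$. Since $r\ge2$, Lemma 2(a) shows that the positively homogeneous function $\sigma\mapsto\|\sigma^{1/r}g\|_r^r$ is superadditive. It is therefore concave and nondecreasing, and so is $Q(\rho\|\cdot)$. By (F4), $Q(\rho\|\cdot)$ is also norm continuous. Being concave, it is weakly upper semicontinuous on $L^1_+$.

Pass to a subnet $(\sigma_i)$ that converges weak* in $M^*$. Its limit is $\omega+\omega'$, with $\omega$ positive and normal and $\omega'$ positive and singular. Every nonzero projection dominates a nonzero projection annihilated by $\omega'$ [26, Thms. III.2.14, III.3.8]. Taking finite sums from a maximal orthogonal family of such projections gives a net $e_\lambda\uparrow1$ with $\omega'(e_\lambda)=0$.

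Fix $\rho\in\mathcal S$ and $\epsilon>0$. Write $e=e_\lambda$, $f=1-e$, and $k=q\wedge1$. We have

$$\sigma_i\le(1+\epsilon)\,e\sigma_ie+(1+\epsilon^{-1})\,f\sigma_if,$$

and the two summands have orthogonal supports. Monotonicity and (F1) give

$$Q(\rho\|\sigma_i)^{k/q}\le(1+\epsilon)^{k/r}Q(\rho\|e\sigma_ie)^{k/q}+(1+\epsilon^{-1})^{k/r}\|\rho^{1/u}f\|_u^k.$$

Since $\omega'(e)=0$, $e\sigma_ie$ converges weakly to $e\omega e$ in $L^1$. Hence $\limsup_iQ(\rho\|e\sigma_ie)\le Q(\rho\|e\omega e)$.

As $e\uparrow1$, we have $e\omega e\to\omega$ and $e\rho e\to\rho$ in norm. By (F4),

$$\|\rho^{1/u}f\|_u\le\|\rho^{1/u}-(e\rho e)^{1/u}\|_u\to0.$$

Taking limits first in $i$, then in $\lambda$, and then in $\epsilon$ gives $\limsup_iQ(\rho\|\sigma_i)\le Q(\rho\|\omega)$. Since $\omega(1)\le1$, there is a state $\sigma\ge\omega$, and it has the required property. ∎
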